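\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Open problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bn}{\mathrm{B}_n}
\newcommand{\bel}{b^{\mathrm{el}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\so}{so}

\begin{document}

\title[A bounded Littlewood identity]
{A short proof of the Rains--Warnaar bounded Littlewood identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounded Littlewood identity of Rains and
Warnaar, which expands a rectangular Macdonald polynomial of type
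$(\Bn,\Bn)$ in ordinary Macdonald polynomials. We show directly that the
sum side has hyperoctahedral symmetry and is an eigenfunction of
Macdonald's difference operator of type $\Bn$. The proof uses only the
basic theory of Macdonald polynomials and Lagrange interpolation. It
needs no Koornwinder polynomials, vanishing integrals or Hecke algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounded Littlewood identities}
The best known of the Littlewood identities, which goes back to Schur,
evaluates the sum of all Schur functions in $x=(x_1,\dots,x_n)$ as
\[
\sum_{\la}s_{\la}(x)=\prod_{i=1}^n\frac{1}{1-x_i}
\prod_{1\leqslant i<j\leqslant n}\frac{1}{1-x_ix_j}.
\]
Macdonald \cite[\S I.5]{Macdonald95} found that bounding the largest part
of $\la$ turns the product into an odd orthogonal character,
\begin{equation}\label{Eq_Schur}
\sum_{\la_1\leqslant m}s_{\la}(x)
=(x_1\cdots x_n)^{m/2}\so_{2n+1,(m/2)^n}(x),
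\end{equation}
and he deduced from this MacMahon's conjecture on symmetric plane
partitions. His argument, by partial fractions, works more generally for
Hall--Littlewood polynomials \cite[pages 232--234]{Macdonald95}.
The first bounded identities for the Macdonald polynomials
$P_{\la}(x;q,t)$ were obtained by Rains and Warnaar in 2015.
Their main result is the following $q,t$-analogue of \eqref{Eq_Schur},
the notation for which is explained in Section~\ref{Sec_prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{RW21}}]\label{Thm_main}
Let $n\geqslant 1$ and $m\geqslant 0$ be integers and
$x=(x_1,\dots,x_n)$. Then
\begin{multline}\label{Eq_main}
\sum_{\la_1\leqslant m}P_{\la}(x;q,t)
\prod_{\substack{s\in\la\\ l'(s)\textup{ even}}}
\frac{1-q^{m-a'(s)}t^{l'(s)}}{1-q^{m-a'(s)-1}t^{l'(s)+1}}
\prod_{\substack{s\in\la\\ l(s)\textup{ even}}}
\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}}\\
=(x_1\cdots x_n)^{m/2}\,P^{(\Bn,\Bn)}_{(m/2)^n}(x;q,t,t).
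\end{multline}
\end{theorem}

Rains and Warnaar work from right to left. Using Mimachi's Cauchy
identity \cite{Mimachi01} and the lifted Koornwinder polynomials of
\cite{Rains05}, they write the coefficient of $P_{\la}$ on the right as a
virtual Koornwinder integral, treating even and odd $m$ separately
\cite[Proposition 4.10]{RW21}. They evaluate this integral in
\cite[Theorem 3.10]{RW21}. The evaluation rests on a vanishing integral
that Rains and Vazirani \cite{RV07} proved with affine Hecke algebras,
on a duality from \cite{Rains05}, and on a limit lemma from
\cite{Rains14}. Later work has applied the same method to other sums
\cite{Albion,LRW20}, and for $q=0$ there is a direct approach to the
vanishing integrals \cite{Venkateswaran}. We know of no earlier proof of
\eqref{Eq_main} for general $q$ and $t$ that avoids them.

In this note we work from left to right. The left side of
\eqref{Eq_main} is the value at $x_{n+1}=1$ of a sum in $n+1$ variables
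over partitions with even columns. A partition with one odd column has at
most two neighbours with even columns, and this gives a difference
equation of type $\mathrm{A}$ for the sum. Complementation in a rectangle
gives hyperoctahedral symmetry. The images of the type $\mathrm{A}$
equation under this symmetry then combine to form the eigenvalue equation
of the polynomial on the right.

The only summations we quote are two of Macdonald's unbounded Littlewood
identities. We never need the value of a Pieri or branching coefficient,
and the parity of $m$ plays no role.

Two of the devices below are borrowed. Passing between arbitrary
partitions and those with even columns by a unique horizontal strip is
Macdonald's method \cite[pages 349--351]{Macdonald95}, and it is also used
in \cite{RW21}. Difference operators that add or remove one square, and
their use in finding equations for series of Macdonald polynomials, go
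back to Kaneko \cite{Kaneko96} and Lassalle \cite{Lassalle98}. For
commutator constructions of such operators see also
\cite{Chen26,CS25,DFK}.

\subsection{Outline}
Section~\ref{Sec_prelim} lists all the results that we quote.
In Section~\ref{Sec_proof} we state three propositions, deduce
Theorem~\ref{Thm_main} from them, and then prove each in turn.
Section~\ref{Sec_open} contains an open problem.

\section{Macdonald theory}\label{Sec_prelim}

Throughout, $q$ and $t$ are indeterminates and
$\F=\mathbb{Q}(q^{1/2},t)$. We write
$(z;q)_k=\prod_{i=0}^{k-1}(1-zq^i)$, and we read
$(tz;q)_{\infty}/(z;q)_{\infty}$ as a formal power series in $z$.
The operator $T_i$ replaces $x_i^{1/2}$ by $q^{1/2}x_i^{1/2}$, and
$\sigma_i$ replaces $x_i^{1/2}$ by $x_i^{-1/2}$.
By $x^{-1}$ we mean the result of inverting every variable.

\subsection{Partitions}
Let $\la'$ denote the conjugate of the partition $\la$, so that
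$\odd(\la')$, the number of odd parts of $\la'$, counts the columns of
$\la$ of odd length. We say that $\la'$ is even if $\odd(\la')=0$.
If $\la$ fits in the rectangle $m^n$, its complement is
$m^n-\la=(m-\la_n,\dots,m-\la_1)$. For a square $s=(i,j)$ of $\la$, put
\[
a(s)=\la_i-j,\qquad l(s)=\la'_j-i,\qquad a'(s)=j-1,\qquad l'(s)=i-1,
\]
and define
\[
\bel_{\la}:=\prod_{\substack{s\in\la\\ l(s)\text{ even}}}
\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}},\qquad
w_{\la}(u):=\prod_{\substack{s\in\la\\ l'(s)\text{ even}}}
\frac{1-uq^{-a'(s)}t^{l'(s)}}{1-uq^{-a'(s)-1}t^{l'(s)+1}}.
\]
Then $w_{\la}(0)=1$, and $w_{\la}(u)$ depends only on
$\la_1,\la_3,\la_5,\dots$. The coefficient of $P_{\la}$ in
\eqref{Eq_main} is
\[
c_{\la}:=w_{\la}(q^m)\,\bel_{\la}.
\]
It is zero if $\la_1>m$, because of the square $(1,m+1)$.

\subsection{Macdonald polynomials}
We abbreviate $P_{\la}(x;q,t)$ to $P_{\la}(x)$, and here take
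$x=(x_1,\dots,x_N)$. The following facts are from
\cite[Chapter VI]{Macdonald95}.

The $P_{\la}(x)$ with at most $N$ parts form a basis of the symmetric
polynomials, and the others vanish. They satisfy
$P_{\la}(x,0)=P_{\la}(x)$ and, more generally \cite[page 346]{Macdonald95},
\begin{equation}\label{Eq_branch}
P_{\nu}(x,z)=\sum_{\la}\psi_{\nu/\la}\,z^{|\nu|-|\la|}P_{\la}(x),
\end{equation}
where $\psi_{\nu/\la}\in\F$ and the sum is over those $\la$ for which
$\nu/\la$ is a horizontal strip.

The relation $P_{\la+1^N}(x)=x_1\cdots x_N\,P_{\la}(x)$
\cite[page 325]{Macdonald95} extends the definition of $P_{\la}$ to all
weakly decreasing $\la\in\Z^N$. Inverting the variables preserves the
triangularity and the orthogonality on the torus that characterise these
Laurent polynomials \cite[\S VI.9]{Macdonald95}. This gives the familiar
symmetry
\begin{equation}\label{Eq_invert}
P_{\la}(x^{-1})=P_{(-\la_N,\dots,-\la_1)}(x).
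\end{equation}

Let $E_{\pm}:=x_1^{\pm1}+\cdots+x_N^{\pm1}$, and let
$\epsilon_1,\dots,\epsilon_N$ be the unit vectors of $\Z^N$. Since
$E_+=e_1$ and $E_-=e_{N-1}/e_N$, the Pieri rule
\cite[page 340]{Macdonald95} gives
\begin{equation}\label{Eq_Pieri}
E_{\pm}P_{\nu}=\sum_k a^{\pm}_k(\nu)\,P_{\nu\pm\epsilon_k}
\end{equation}
for certain $a_k^{\pm}(\nu)\in\F$. The sum is over those $k$ for which
$\nu\pm\epsilon_k$ is weakly decreasing.

Next, set
\[
A_i(x):=\prod_{j\neq i}\frac{tx_i-x_j}{x_i-x_j},\qquad
D:=\sum_{i=1}^NA_i(x)T_i,\qquad
\bar{D}:=\sum_{i=1}^NA_i(x^{-1})T_i^{-1}.
\]
Then
\begin{equation}\label{Eq_eigenA}
DP_{\nu}=\bigg(\sum_{k=1}^Nq^{\nu_k}t^{N-k}\bigg)P_{\nu},\qquad
\bar{D}P_{\nu}=\bigg(\sum_{k=1}^Nq^{-\nu_k}t^{k-1}\bigg)P_{\nu}.
\end{equation}
The first equation is in \cite[\S VI.4]{Macdonald95}, and the second
follows from it by \eqref{Eq_invert}.

Finally, we need the unbounded Littlewood identities
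\cite[page 349]{Macdonald95}
\begin{align}
\sum_{\nu'\text{ even}}\bel_{\nu}P_{\nu}(x)
&=\prod_{i<j}\frac{(tx_ix_j;q)_{\infty}}{(x_ix_j;q)_{\infty}},
\label{Eq_L1}\\
\sum_{\la}\bel_{\la}P_{\la}(x)
&=\prod_i\frac{(tx_i;q)_{\infty}}{(x_i;q)_{\infty}}
\prod_{i<j}\frac{(tx_ix_j;q)_{\infty}}{(x_ix_j;q)_{\infty}}.
\label{Eq_L2}
\end{align}

\subsection{Macdonald polynomials of type $(\Bn,\Bn)$}\label{Sec_B}
Let $W$ be the hyperoctahedral group, generated by the permutations of
$x_1,\dots,x_n$ and by $\sigma_1,\dots,\sigma_n$. Let $\mathcal{A}$ be the
$\F$-span of the monomials $x^{\mu}$ with
$\mu\in\Z^n\cup(\Z+\frac12)^n$, and $\mathcal{A}^W$ its subspace of
$W$-invariants.

The polynomials $P^{(\Bn,\Bn)}_{\la}(x;q,t,t)$ of \cite{Macdonald00} form
a basis of $\mathcal{A}^W$. They are indexed by
$\la_1\geqslant\cdots\geqslant\la_n\geqslant0$, with the $\la_i$ all in
$\Z$ or all in $\Z+\frac12$. Each is the sum of the monomials in the
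$W$-orbit of $x^{\la}$ plus a combination of lower orbit sums, and they
are orthogonal with respect to the density
$\prod_{\alpha}(x^{\alpha};q)_{\infty}/(tx^{\alpha};q)_{\infty}$,
where $\alpha$ runs over the roots $\pm\epsilon_i$ and
$\pm\epsilon_i\pm\epsilon_j$.

Macdonald constructs them as eigenfunctions of a difference operator
attached to a minuscule coweight \cite[\S5]{Macdonald00}, which here is
$\epsilon_1$. With $h(y):=(1-ty)/(1-y)$, this operator is a scalar
multiple of
\begin{equation}\label{Eq_DB}
\cD:=\sum_{i=1}^n\sum_{\pm}h(x_i^{\pm1})
\bigg(\prod_{j\neq i}h(x_i^{\pm1}x_j)\,h(x_i^{\pm1}/x_j)\bigg)T_i^{\pm1},
\end{equation}
and the eigenvalue of $\cD$ on $P^{(\Bn,\Bn)}_{\la}(x;q,t,t)$ is
\begin{equation}\label{Eq_eigenB}
\sum_{i=1}^n\big(q^{\la_i}t^{2n-i}+q^{-\la_i}t^{i-1}\big).
\end{equation}
The coefficient of $t^{i-1}$ in \eqref{Eq_eigenB} determines $\la_i$.
Hence every eigenspace of $\cD$ in $\mathcal{A}^W$ is one-dimensional.

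\subsection{An auxiliary polynomial}
One polynomial will be used twice in the proof. For $x=(x_1,\dots,x_N)$
set
\[
X_i:=x_i+x_i^{-1},\qquad \alpha_i:=tx_i+x_i^{-1},\qquad
\beta_i:=x_i+tx_i^{-1},
\]
and
\[
p_0(\zeta):=\prod_{j=1}^N(\zeta-\beta_j)-\prod_{j=1}^N(\zeta-\alpha_j).
\]
We write $[\zeta^k]p$ for the coefficient of $\zeta^k$ in $p$.

\begin{lemma}\label{Lem_p0}
The polynomial $p_0$ has degree $N-1$, and
\begin{align*}
[\zeta^{N-1}]p_0&=(t-1)\sum_{i=1}^N(x_i-x_i^{-1}),\\
p_0(\alpha_i)&=(t-1)(x_i-x_i^{-1})A_i(x)\prod_{j\neq i}(X_i-X_j),\\
p_0(\beta_i)&=(t-1)(x_i-x_i^{-1})A_i(x^{-1})\prod_{j\neq i}(X_i-X_j).
\end{align*}
\end{lemma}

\begin{proof}
The first two formulas follow from
\[
\alpha_i-\beta_i=(t-1)(x_i-x_i^{-1}),\qquad
\alpha_i-\beta_j=\frac{tx_i-x_j}{x_i-x_j}\,(X_i-X_j)\quad(j\neq i).
\]
Inverting all the variables interchanges $\alpha_i$ and $\beta_i$ and
negates $p_0$. This turns the second formula into the third.
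\end{proof}

\section{The bounded Littlewood identity}\label{Sec_proof}

\subsection{Statement of results}
Fix $m\geqslant0$. For $x=(x_1,\dots,x_n)$, let
\[
F(x):=(x_1\cdots x_n)^{-m/2}\sum_{\la\subseteq m^n}c_{\la}P_{\la}(x)
\in\mathcal{A}.
\]
We must show that $F=P^{(\Bn,\Bn)}_{(m/2)^n}(x;q,t,t)$. To do so we
introduce the formal power series
\[
G_N(x_1,\dots,x_N;u):=\sum_{\nu'\text{ even}}
w_{\nu}(u)\,\bel_{\nu}P_{\nu}(x_1,\dots,x_N).
\]
For $u=0$ this is the series \eqref{Eq_L1}, and for $u=q^m$ it is a
polynomial.

\begin{proposition}\label{Prop_sym}
We have $(x_1\cdots x_n)^{m/2}F(x)=G_{n+1}(x,1;q^m)$, and $F$ is
$W$-invariant.
\end{proposition}

\begin{proposition}\label{Prop_A}
The series $G_N(x;u)$ is annihilated by the operator
\[
\cL_u:=\sum_{i=1}^N(x_i-x_i^{-1})
\Big(A_i(x)T_i+uA_i(x^{-1})T_i^{-1}-1-ut^{N-1}\Big).
\]
\end{proposition}

\begin{proposition}\label{Prop_B}
Let $f\in\mathcal{A}^W$ and $\gamma\in\F$, and suppose that
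\begin{equation}\label{Eq_key}
\sum_{i=1}^n(x_i-x_i^{-1})\Big(h(x_i)A_i(x)T_if
+h(x_i^{-1})A_i(x^{-1})T_i^{-1}f-\gamma f\Big)=0.
\end{equation}
Then $\cD f=(1+t+\cdots+t^{n-1})\gamma f$.
\end{proposition}

These three statements imply the theorem.

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
In Proposition~\ref{Prop_A} take $N=n+1$ and $u=q^m$, and then set
$x_{n+1}=1$. The term $i=n+1$ vanishes because of its factor
$x_{n+1}-x_{n+1}^{-1}$. For $i\leqslant n$ we have
\[
A_i(x,1)=h(x_i)A_i(x),\qquad A_i(x^{-1},1)=h(x_i^{-1})A_i(x^{-1}).
\]
Substitute $G_{n+1}(x,1;q^m)=(x_1\cdots x_n)^{m/2}F$ and divide by
$q^{m/2}(x_1\cdots x_n)^{m/2}$. The result is \eqref{Eq_key} with $f=F$
and $\gamma=q^{-m/2}+q^{m/2}t^n$.

Since $F\in\mathcal{A}^W$, Proposition~\ref{Prop_B} gives
\[
\cD F=(1+t+\cdots+t^{n-1})(q^{-m/2}+q^{m/2}t^n)F.
\]
This is the eigenvalue \eqref{Eq_eigenB} for $\la=(m/2)^n$, so $F$ is a
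scalar multiple of $P^{(\Bn,\Bn)}_{(m/2)^n}(x;q,t,t)$. In both, the
coefficient of $(x_1\cdots x_n)^{-m/2}$ is $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_sym}}
We begin by splitting off the last variable of $G_{n+1}$.

\begin{lemma}\label{Lem_branch}
For $x=(x_1,\dots,x_n)$,
\[
G_{n+1}(x,z;u)=\sum_{\la}z^{\odd(\la')}\,w_{\la}(u)\,\bel_{\la}P_{\la}(x).
\]
\end{lemma}

\begin{proof}
Given $\la$, there is exactly one $\nu$ such that $\nu'$ is even and
$\nu/\la$ is a horizontal strip. It is obtained by adding a square to each
odd column of $\la$, so that $\nu=(\la_1,\la_1,\la_3,\la_3,\dots)$. In
particular $w_{\nu}(u)=w_{\la}(u)$. By \eqref{Eq_branch}, the coefficient
of $P_{\la}(x)$ in $G_{n+1}(x,z;u)$ is therefore
\[
z^{\odd(\la')}\,w_{\la}(u)\,\bel_{\nu}\psi_{\nu/\la}.
\]
Now take $u=0$ and $z=1$. By \eqref{Eq_L1}, $G_{n+1}(x,1;0)$ is the
product in \eqref{Eq_L2}, and hence
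$\bel_{\nu}\psi_{\nu/\la}=\bel_{\la}$.
\end{proof}

The case $z=1$, $u=q^m$ is the first claim of the proposition.
For the second we need one property of the coefficients.

\begin{lemma}\label{Lem_complement}
If $\la\subseteq m^n$ then $c_{m^n-\la}=c_{\la}$.
\end{lemma}

\begin{proof}
Put $\la_0:=m$, $\la_{n+1}:=0$ and
$g_k(r):=(t^{k+1};q)_r/(qt^k;q)_r$.
For $1\leqslant i\leqslant j\leqslant n$, the squares in row $i$ with
$l(s)=j-i$ have $\la_i-\la_j\leqslant a(s)<\la_i-\la_{j+1}$.
If $j-i$ is even, their contribution to $\bel_{\la}$ is
\[
g_{j-i}(\la_i-\la_{j+1})/g_{j-i}(\la_i-\la_j).
\]
For odd $j\leqslant n+1$, the contribution of row $j$ to $w_{\la}(q^m)$ is
\[
g_{j-1}(\la_0-\la_j)/g_{j-1}(m).
\]
Multiplying these together, we find
\[
c_{\la}=C\prod_{\substack{0\leqslant i<j\leqslant n+1\\ j-i\text{ odd}}}
g_{j-i-1}(\la_i-\la_j)
\prod_{\substack{1\leqslant i<j\leqslant n\\ j-i\text{ even}}}
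\frac{1}{g_{j-i}(\la_i-\la_j)},
\]
where $C$ does not depend on $\la$. Complementation replaces
$\la_i-\la_j$ by $\la_{n+1-j}-\la_{n+1-i}$ for all
$0\leqslant i<j\leqslant n+1$, and so only permutes the factors of each
product.
\end{proof}

Now let $H_N:=(x_1\cdots x_N)^{-m/2}G_N(x;q^m)$. We claim that $H_{n+1}$
is fixed by $\sigma_i\sigma_j$ for all $i,j\leqslant n+1$.

Suppose first that $n$ is even. Complementation in $m^n$ replaces the
column lengths $\la'_j$ by $n-\la'_j$, and so preserves $\odd(\la')$.
By \eqref{Eq_invert}, the operator $\sigma_1\cdots\sigma_n$ sends
$(x_1\cdots x_n)^{-m/2}P_{\la}(x)$ to
$(x_1\cdots x_n)^{-m/2}P_{m^n-\la}(x)$.
Lemmas~\ref{Lem_branch} and \ref{Lem_complement} thus show that
$\sigma_1\cdots\sigma_n$ fixes $H_{n+1}$. Being symmetric, $H_{n+1}$ is
then fixed by $\prod_{k\neq i}\sigma_k$ for every $i\leqslant n+1$.
The product of two of these operators is $\sigma_i\sigma_j$.

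If $n$ is odd, the claim for $H_{n+1}$ follows from the claim for
$H_{n+2}$, since $H_{n+1}$ is the coefficient of $x_{n+2}^{-m/2}$ in
$H_{n+2}$.

Finally, setting $x_{n+1}^{1/2}=1$ in
$\sigma_i\sigma_{n+1}H_{n+1}=H_{n+1}$ gives $\sigma_iF=F$ for
$i\leqslant n$. As $F$ is symmetric, it is $W$-invariant. \qed

\subsection{Proof of Proposition~\ref{Prop_A}}
We first compute $\cL_u$ in the basis of Macdonald polynomials.

\begin{lemma}\label{Lem_action}
In the notation of \eqref{Eq_Pieri},
\begin{equation}\label{Eq_action}
\cL_uP_{\nu}=\sum_{\pm}\sum_k\pm
\big(1-uq^{-\nu_k}t^{k-1}\big)\big(q^{\nu_k}t^{N-k}-1\big)
a_k^{\pm}(\nu)\,P_{\nu\pm\epsilon_k}.
\end{equation}
\end{lemma}

\begin{proof}
Regarding $E_{\pm}$ as multiplication operators, we have
\begin{align*}
[D,E_{\pm}]&=(q^{\pm1}-1)\sum_ix_i^{\pm1}A_i(x)T_i,\\
[\bar{D},E_{\pm}]&=(q^{\mp1}-1)\sum_ix_i^{\pm1}A_i(x^{-1})T_i^{-1}.
\end{align*}
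Apply these to $P_{\nu}$ and use \eqref{Eq_Pieri} and \eqref{Eq_eigenA}.
This yields
\begin{align*}
\sum_ix_i^{\pm1}A_i(x)T_iP_{\nu}
&=\sum_kq^{\nu_k}t^{N-k}a_k^{\pm}(\nu)P_{\nu\pm\epsilon_k},\\
\sum_ix_i^{\pm1}A_i(x^{-1})T_i^{-1}P_{\nu}
&=\sum_kq^{-\nu_k}t^{k-1}a_k^{\pm}(\nu)P_{\nu\pm\epsilon_k}.
\end{align*}
It remains to note that
\[
q^{\nu_k}t^{N-k}+uq^{-\nu_k}t^{k-1}-1-ut^{N-1}
=\big(1-uq^{-\nu_k}t^{k-1}\big)\big(q^{\nu_k}t^{N-k}-1\big).\qedhere
\]
\end{proof}

Since $\cL_u$ changes degrees by $\pm1$, it may be applied to $G_N(x;u)$
term by term.

Consider first $u=0$, and write $G:=G_N(x;0)$. By \eqref{Eq_L1},
\[
\frac{T_iG}{G}=\prod_{j\neq i}\frac{1-x_ix_j}{1-tx_ix_j}
=\prod_{j\neq i}\frac{X_i-X_j}{\alpha_i-\alpha_j}.
\]
Lemma~\ref{Lem_p0} therefore gives
\[
(t-1)\,\frac{\cL_0G}{G}
=\sum_{i=1}^N\frac{p_0(\alpha_i)}{\prod_{j\neq i}(\alpha_i-\alpha_j)}
-[\zeta^{N-1}]p_0,
\]
which is zero by Lagrange interpolation at $\alpha_1,\dots,\alpha_N$.

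Now let $u$ be arbitrary, and suppose that $P_{\mu}$ occurs in
$\cL_uP_{\nu}$ for a partition $\nu$ with $\nu'$ even. Then $\mu$ is a
partition, because the factor $q^{\nu_k}t^{N-k}-1$ in \eqref{Eq_action}
vanishes when $k=N$ and $\nu_N=0$. As $\mu$ differs from $\nu$ by one
square, it has exactly one odd column. Let $(k,r)$ be the lowest square of
that column, so that $k$ is odd. There are at most two possibilities for
$\nu$:
\begin{itemize}
\item the partition $\mu^-$ obtained by removing the square $(k,r)$, for
which $\mu=\mu^-+\epsilon_k$ and $\mu^-_k=r-1$;
\item if $k<N$, the partition $\mu^+$ obtained by adding the square
$(k+1,r)$, for which $\mu=\mu^+-\epsilon_{k+1}$ and $\mu^+_{k+1}=r$.
\end{itemize}
By \eqref{Eq_action}, their contributions to the coefficient of $P_{\mu}$
in $\cL_uG_N(x;u)$ are the contributions for $u=0$ multiplied by
\[
w_{\mu^-}(u)\big(1-uq^{1-r}t^{k-1}\big)
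\qquad\text{and}\qquad
w_{\mu^+}(u)\big(1-uq^{-r}t^k\big),
\]
respectively. These two multipliers are equal. Indeed, $(k,r)$ is the only
square of $\mu^+/\mu^-$ with $l'(s)$ even, so that
\[
\frac{w_{\mu^+}(u)}{w_{\mu^-}(u)}
=\frac{1-uq^{1-r}t^{k-1}}{1-uq^{-r}t^k}.
\]
The coefficient of $P_{\mu}$ in $\cL_uG_N(x;u)$ is thus a multiple of its
coefficient in $\cL_0G_N(x;0)$, which is zero. \qed

\subsection{Proof of Proposition~\ref{Prop_B}}
Let $K:=\F(x_1^{1/2},\dots,x_n^{1/2})$, and let $V$ be the space of
polynomials in $K[\zeta]$ of degree less than $n$. The $\sigma_j$ act on
$V$ through the coefficients. Define a $K$-linear form on $V$ by
\[
\Lambda(p):=\sum_{i=1}^n
\frac{h(x_i)\,p(\alpha_i)\,T_if+h(x_i^{-1})\,p(\beta_i)\,T_i^{-1}f}
{\prod_{j\neq i}(X_i-X_j)}-\gamma f\cdot[\zeta^{n-1}]p.
\]
By Lemma~\ref{Lem_p0} with $N=n$, the hypothesis \eqref{Eq_key} says that
$\Lambda(p_0)=0$. We will show that $\Lambda$ vanishes identically, and
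that the conclusion has the form $\Lambda(p_1)=0$ for another $p_1\in V$.

Since $f$ is $W$-invariant, $\sigma_j$ interchanges $T_jf$ and
$T_j^{-1}f$, and fixes $T_i^{\pm1}f$ for $i\neq j$. It also interchanges
$\alpha_j$ and $\beta_j$ and fixes every $X_i$. Hence
$\Lambda(\sigma_jp)=\sigma_j\Lambda(p)$, and the kernel of $\Lambda$ is
stable under each $\sigma_j$. The kernel therefore contains
\[
\prod_{j\neq k}(1+\sigma_j)\,p_0
=(\alpha_k-\beta_k)\prod_{j\neq k}\big(2\zeta-(1+t)X_j\big)
\qquad(1\leqslant k\leqslant n).
\]
Up to nonzero scalars, these $n$ polynomials are the Lagrange basis of $V$
for the distinct points $(1+t)X_j/2$. Thus $\Lambda=0$.

To construct $p_1$, let $\pi(v):=\prod_{j=1}^n(v-X_j)$ and consider
\[
\phi(y):=t^{n-1}\,\frac{\pi(v_1)-\pi(v_2)}{v_1-v_2},\qquad
v_1:=ty+\frac{1}{ty},\quad v_2:=y+\frac1y.
\]
This is a symmetric polynomial in $v_1$ and $v_2$, and the substitution
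$y\mapsto1/(ty)$ interchanges $v_1$ and $v_2$. So $\phi$ is a Laurent
polynomial in $y$ that is invariant under this substitution. It follows
that $\phi(y)=p_1(ty+y^{-1})$ for some $p_1\in K[\zeta]$. The highest term
of $\phi(y)$ is $(1+t+\cdots+t^{n-1})(ty)^{n-1}$, so that $p_1\in V$ and
\[
[\zeta^{n-1}]p_1=1+t+\cdots+t^{n-1}.
\]
For $y=x_i^{\pm1}$ we have $v_2=X_i$ and $\pi(v_2)=0$, and therefore
\[
\frac{\phi(y)}{\prod_{j\neq i}(X_i-X_j)}
=\prod_{j\neq i}\frac{t(v_1-X_j)}{v_2-X_j}
=\prod_{j\neq i}h(yx_j)\,h(y/x_j).
\]
Since $p_1(\alpha_i)=\phi(x_i)$ and $p_1(\beta_i)=\phi(x_i^{-1})$,
comparison with \eqref{Eq_DB} gives
\[
0=\Lambda(p_1)=\cD f-(1+t+\cdots+t^{n-1})\gamma f.
\]
This proves Proposition~\ref{Prop_B}, and completes the proof of
Theorem~\ref{Thm_main}. \qed

\begin{remark}
By \cite[Theorem 4.3]{RW21}, the polynomial $H_N$ is the Macdonald
polynomial of type $(\mathrm{D}_N,\mathrm{D}_N)$ indexed by $(m/2)^N$.
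We have not used this, but it explains why $H_N$ is invariant under even
sign changes.
\end{remark}

\section{Open problems}\label{Sec_open}

Rains and Warnaar also give bounded identities of types
$(\mathrm{C}_n,\Bn)$ and $(\Bn,\mathrm{C}_n)$
\cite[Theorems 4.1 and 4.6]{RW21}, which we have not treated. The first
reduces to a sum over partitions with even rows, where again at most two
terms meet at each partition. The second, a bounded form of Kawanaka's
identity, involves all partitions.

\begin{problem}
Find analogues of Propositions~\ref{Prop_sym}--\ref{Prop_B} for these two
identities.
\end{problem}

\end{document}
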